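\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\G{\mathbb{G}}

\begin{document}

\title[A direct proof of the Stein-Weiss-Adams inequality]
{A direct proof of the Stein-Weiss-Adams inequality on Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Riesz potential, Stein-Weiss inequality, Morrey space,
homogeneous group, distribution function.}
\subjclass{22E30, 42B35, 43A80.}

\begin{abstract}
We give a short proof of the Stein-Weiss-Adams inequality of Kassymov,
Ragusa, Ruzhansky and Suragan for Morrey spaces on homogeneous groups.
It uses the inequalities of H\"older and Chebyshev and Tonelli's theorem.
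Maximal functions, covering lemmas, interpolation theorems and the
unweighted inequality of Adams are not needed, and one computation covers
both $p<q$ and $p=q$. The argument works in the whole range of power
weights for which the inequality is true.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of the Riesz potential
\[
I_{\gamma}u(x)=\int_{\mathbb{R}^{N}}|x-y|^{\gamma-N}u(y)\,dy,
\qquad 0<\gamma<N,
\]
on Lebesgue spaces goes back to Hardy and Littlewood \cite{HL28} for $N=1$
and to Sobolev \cite{Sob38} for general $N$. Power weights were added by
Stein and Weiss.

\begin{thm}[Stein and Weiss \cite{StWe58}]
Suppose that $1<p\leq q<\infty$, $\alpha<\frac{N}{p'}$,
$\beta<\frac{N}{q}$, $\alpha+\beta\geq0$ and
$\frac1q=\frac1p-\frac{\gamma-\alpha-\beta}{N}$. Then
\[
\||\cdot|^{-\beta}I_{\gamma}u\|_{L^{q}(\mathbb{R}^{N})}
\leq C\||\cdot|^{\alpha}u\|_{L^{p}(\mathbb{R}^{N})}.
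\]
\end{thm}

For a version on homogeneous groups see \cite{KRS}. On Morrey spaces, an
unweighted estimate of Spanne (see \cite{P69}) was sharpened by Adams as
follows.

\begin{thm}[Adams \cite{A}]\label{Adams}
Suppose that $p>1$, $0<\lambda<N-\gamma p$ and
$\frac1q=\frac1p-\frac{\gamma}{N-\lambda}$. Then
\[
\|I_{\gamma}u\|_{M^{\lambda}_{q}(\mathbb{R}^{N})}
\leq C\|u\|_{M^{\lambda}_{p}(\mathbb{R}^{N})}.
\]
\end{thm}

Weighted estimates of Spanne type can be found in \cite{Ho}, and one-weight
estimates of Adams type in \cite{NST18}. Our subject is the following
two-weight theorem; the notation is explained in Section \ref{SEC:2}.

\begin{thm}[Kassymov, Ragusa, Ruzhansky and Suragan
{\cite[Theorem 4.1]{KRRS}}]\label{KRRSthm}
Let $\G$ be a homogeneous group of homogeneous dimension $Q$, with any
homogeneous quasi-norm $|\cdot|$. Suppose that $0<\gamma<Q$,
$0\leq\alpha+\beta\leq\gamma$, $1<p<\frac{Q}{\gamma-\alpha-\beta}$,
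$0<\lambda<Q-(\gamma-\alpha-\beta)p$,
$\frac1q=\frac1p-\frac{\gamma-\alpha-\beta}{Q-\lambda}$,
$\alpha<\frac{Q}{p'}$ and $\beta<\frac{Q-\lambda}{q}$. Then
\[
\||\cdot|^{-\beta}I_{\gamma}u\|_{M^{\lambda}_{q}(\G)}
\leq C\||\cdot|^{\alpha}u\|_{M^{\lambda}_{p}(\G)}.
\]
\end{thm}

The proof in \cite{KRRS} has several layers. The Hardy-Littlewood maximal
theorem is transferred from $L^{p}(\G)$ to Morrey spaces, as Chiarenza and
Frasca \cite{CF87} did on $\mathbb{R}^{N}$. Hedberg's method \cite{Hed}
then gives Theorem \ref{Adams} on $\G$. Finally, the potential is split
into three parts according to the size of $|y|/|x|$. The middle part is
handled by the Adams inequality if $p<q$. If $p=q$, it is handled by Young's
inequality or by the maximal operator, depending on the position of the
ball. Cruz-Uribe, Ghorbanalizadeh and Suragan \cite{CGS} have since treated
variable exponents on bounded Euclidean domains. They keep the three parts,
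and for the middle one they quote the Morrey space bounds for the fractional
maximal operator and for the unweighted potential.

The aim of this note is to prove Theorem \ref{KRRSthm} without these
layers. We estimate the level sets of $|\cdot|^{-\beta}I_{\gamma}u$
directly, cutting the potential at a radius that depends on the
\emph{level} and not on the point. The local part is then an average of
convolutions, whose integral is computed by Tonelli's theorem, so no maximal
function appears. The weights cost only the removal of one ball about the
identity, and the volume of that ball is harmless because $\lambda>0$.

The devices that we combine are classical. A radius chosen according to the
level appears in the proof of the weak type Hardy-Littlewood-Sobolev
inequality in \cite[Chapter V, \S1]{Sbook}, and in the proofs of refined
Sobolev inequalities by Chemin and Xu \cite{CX} and Ledoux \cite{Led}.
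Truncating a function at a variable height and integrating over the heights
is the idea behind the Marcinkiewicz theorem, see
\cite[Chapter I]{Sbook}. The dyadic sum in Lemma \ref{lemA} is the one in
Step 1 of the proof of \cite[Theorem 4.1]{KRRS}.

The note contains:
\begin{itemize}
\item a self-contained proof of Theorem \ref{KRRSthm}, which consists of
Lemma \ref{lemA} and the three steps in Section \ref{SEC:4};
\item by the same proof, the replacement of $\alpha<\frac{Q}{p'}$ by
$\alpha<\frac{Q}{p'}+\frac{\lambda}{p}$ and the removal of the condition
$\alpha+\beta\leq\gamma$;
\item the necessity of the remaining conditions on the weights, and a weak
type estimate for $p=1$.
\end{itemize}
The shift by $\lambda/p$ is a known feature of power weights on Morrey
spaces; see Samko \cite{Sam09}, Tanaka \cite{T15}, and Nakamura, Sawano and
Tanaka \cite{NST18}. Two-weight inequalities with power weights on the
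half-line are given in \cite{MMR}. Our contribution is the proof, and we
claim no priority for the range.

\section{Preliminaries}\label{SEC:2}

\subsection{Homogeneous groups}
Throughout, $\G$ is a Lie group on $\mathbb{R}^{N}$ with identity $e=0$, for
which the dilations
$D_{s}x=(s^{\nu_{1}}x_{1},\ldots,s^{\nu_{N}}x_{N})$, $s>0$, are
automorphisms. Here $\nu_{j}>0$, and $Q=\nu_{1}+\cdots+\nu_{N}$. We fix a
homogeneous quasi-norm, that is, a continuous function
$|\cdot|:\G\to[0,\infty)$ that vanishes only at $e$ and satisfies
$|x^{-1}|=|x|$ and $|D_{s}x|=s|x|$. We write
$B(x,t)=\{y:|x^{-1}y|<t\}$, so that $y\in B(x,t)$ if and only if
$x\in B(y,t)$.

Only two facts about $\G$ are needed (see \cite[Chapter 1]{FS1} or
\cite[Section 3.1]{FR}): there are constants $K\geq1$ and $\omega>0$ such
that
\begin{equation}\label{geom}
|xy|\leq K(|x|+|y|),\qquad |B(x,t)|=\omega t^{Q}
\qquad(x,y\in\G,\ t>0),
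\end{equation}
where $|E|$ is the Haar (Lebesgue) measure of a set $E$. In particular,
\begin{equation}\label{comp}
\frac{|x|}{2K}\leq|y|\leq2K|x|
\qquad\text{if } y\in B(x,t) \text{ and } |x|\geq2Kt,
\end{equation}
because $|x|\leq K(|y|+t)\leq K|y|+|x|/2$ and $|y|\leq K(|x|+t)$.

For $0<\gamma<Q$ and $t>0$, the Riesz potential and the ball averages are
\[
I_{\gamma}u(x)=\int_{\G}|y^{-1}x|^{\gamma-Q}u(y)\,dy,\qquad
A_{t}u(x)=\frac{1}{\omega t^{Q}}\int_{B(x,t)}u(y)\,dy.
\]
Since $d^{\gamma-Q}=(Q-\gamma)\int_{d}^{\infty}t^{\gamma-Q}\frac{dt}{t}$,
Tonelli's theorem gives the familiar formula
\begin{equation}\label{rep}
I_{\gamma}u(x)=(Q-\gamma)\,\omega\int_{0}^{\infty}t^{\gamma}A_{t}u(x)\,
\frac{dt}{t},\qquad u\geq0.
\end{equation}

\subsection{Morrey spaces}
For $0<\lambda<Q$ and $0<p<\infty$, the global Morrey space
$M^{\lambda}_{p}(\G)$ consists of the measurable functions $f$ with
\[
\|f\|^{p}_{M^{\lambda}_{p}(\G)}
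=\sup_{z\in\G,\ r>0}r^{-\lambda}\int_{B(z,r)}|f(y)|^{p}\,dy<\infty.
\]
As usual $p'=p/(p-1)$. The letters $C$ and $c$ denote positive constants
that depend only on $\G$, the quasi-norm and the exponents.

\section{Ball averages on weighted Morrey spaces}\label{SEC:3}

One estimate for averages is all the preparation required.

\begin{lem}\label{lemA}
Let $1\leq p<\infty$, $0<\lambda<Q$, $a=\frac{Q-\lambda}{p}$ and
$\alpha<Q-a$. Suppose that $u\geq0$ and that $f=|\cdot|^{\alpha}u$
satisfies $\|f\|_{M^{\lambda}_{p}(\G)}\leq1$. Then
\begin{align}
A_{t}u(x)&\leq C|x|^{-\alpha}A_{t}f(x)
&&\text{if } |x|\geq2Kt,\label{near}\\
A_{t}u(x)&\leq Ct^{-a}(|x|+t)^{-\alpha}
&&\text{for all } x\in\G,\ t>0.\label{far}
\end{align}
\end{lem}

\begin{proof}
By H\"older's inequality,
$A_{t}f(x)\leq(A_{t}(f^{p})(x))^{1/p}\leq Ct^{-a}$. If $|x|\geq2Kt$, then
\eqref{comp} gives \eqref{near}, and \eqref{far} follows because
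$|x|\leq|x|+t\leq2|x|$.

If $|x|<2Kt$, then $B(x,t)\subset B(e,R)$ with $R=3K^{2}t$. Summing over
the annuli $2^{-j-1}R\leq|y|<2^{-j}R$, we get
\[
\int_{B(x,t)}u\leq C\sum_{j=0}^{\infty}(2^{-j}R)^{-\alpha}
\int_{B(e,2^{-j}R)}f
\leq C\sum_{j=0}^{\infty}(2^{-j}R)^{Q-a-\alpha}\leq Ct^{Q-a-\alpha}.
\]
This is \eqref{far}, since now $t\leq|x|+t\leq3Kt$.
\end{proof}

\section{The Stein-Weiss-Adams inequality}\label{SEC:4}

We come to the main result.

\begin{thm}[Stein-Weiss-Adams inequality]\label{main}
Let $\G$ be a homogeneous group of homogeneous dimension $Q$, with any
homogeneous quasi-norm $|\cdot|$. Let $0<\gamma<Q$, $0<\lambda<Q$,
$1<p<\infty$, $0<q<\infty$ and $\alpha,\beta\in\mathbb{R}$ satisfy
\begin{equation}\label{scal}
\frac1q=\frac1p-\frac{\gamma-\alpha-\beta}{Q-\lambda}
\end{equation}
and
\begin{equation}\label{cond}
\alpha+\beta\geq0,\qquad \alpha<Q-\frac{Q-\lambda}{p},\qquad
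\beta<\frac{Q-\lambda}{q}.
\end{equation}
If $|\cdot|^{\alpha}u\in M^{\lambda}_{p}(\G)$, then the integral
$I_{\gamma}u$ converges absolutely almost everywhere, and
\begin{equation}\label{SWA}
\||\cdot|^{-\beta}I_{\gamma}u\|_{M^{\lambda}_{q}(\G)}
\leq C\||\cdot|^{\alpha}u\|_{M^{\lambda}_{p}(\G)}.
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{main} contains Theorem \ref{KRRSthm}. Indeed, under the
hypotheses of the latter we have $0<\lambda<Q$, $p\leq q<\infty$ and
$\alpha<\frac{Q}{p'}<\frac{Q}{p'}+\frac{\lambda}{p}=Q-\frac{Q-\lambda}{p}$.
The choice $\alpha=\beta=0$ gives Theorem \ref{Adams}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $u\geq0$ and that $f=|\cdot|^{\alpha}u$ has norm $1$ in
$M^{\lambda}_{p}(\G)$. Put
\[
v=|\cdot|^{-\beta}I_{\gamma}u,\qquad a=\frac{Q-\lambda}{p},\qquad
b=\frac{Q-\lambda}{q},
\]
so that \eqref{scal} reads $a-b=\gamma-\alpha-\beta$. For $\rho>0$ let
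$f_{\rho}=f\chi_{\{f>\rho^{-a}\}}$, and note that
$f\leq\rho^{-a}+f_{\rho}$.

\medskip
\textbf{Step 1.} We show that, with $C_{0}$ independent of $\rho>0$,
\begin{equation}\label{point}
\rho^{b}v(x)\leq C_{0}\left(1+\rho^{a}\int_{0}^{\rho}
\Big(\frac{t}{\rho}\Big)^{\gamma}A_{t}f_{\rho}(x)\,\frac{dt}{t}\right)
\qquad\text{if } |x|\geq2K\rho.
\end{equation}
For $t<\rho$, we use \eqref{near} and
$|x|^{-\alpha-\beta}\leq\rho^{-\alpha-\beta}$ to get
\[
\rho^{b}t^{\gamma}|x|^{-\beta}A_{t}u(x)
\leq C\Big(\frac{t}{\rho}\Big)^{\gamma}\rho^{a}A_{t}f(x)
\leq C\Big(\frac{t}{\rho}\Big)^{\gamma}
\big(1+\rho^{a}A_{t}f_{\rho}(x)\big).
\]
For $t\geq\rho$ we have $1\leq1+t/|x|\leq2t/\rho$. Hence, with
$\beta_{+}=\max\{\beta,0\}$, estimate \eqref{far} and
$(|x|+t)^{-\alpha-\beta}\leq t^{-\alpha-\beta}$ give
\[
\rho^{b}t^{\gamma}|x|^{-\beta}A_{t}u(x)
\leq C\rho^{b}t^{\gamma-a}\Big(1+\frac{t}{|x|}\Big)^{\beta}
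(|x|+t)^{-\alpha-\beta}
\leq C\Big(\frac{t}{\rho}\Big)^{\beta_{+}-b}.
\]
Since $\gamma>0$ and $\beta_{+}<b$, inserting the two bounds in \eqref{rep}
proves \eqref{point}.

\medskip
\textbf{Step 2.} Fix a ball $B=B(z,r)$, put $B^{*}=B(z,2Kr)$, and consider
the level sets
\[
E_{\rho}=\{x\in B:\ v(x)>2C_{0}\rho^{-b}\},\qquad\rho>0.
\]
For $t\leq r$, Tonelli's theorem and \eqref{geom} give
\[
\int_{B}A_{t}f_{\rho}(x)\,dx
=\int_{B^{*}}f_{\rho}(y)\,\frac{|B\cap B(y,t)|}{\omega t^{Q}}\,dy
\leq\int_{B^{*}}f_{\rho}(y)\,dy.
\]
At each point of $E_{\rho}\setminus B(e,2K\rho)$, the second term in the
brackets in \eqref{point} exceeds $1$. Integrating that term over $B$
(Chebyshev's inequality), we obtain
\begin{equation}\label{level}
|E_{\rho}|\leq\omega(2K\rho)^{Q}
+\frac{\rho^{a}}{\gamma}\int_{B^{*}}f_{\rho}(y)\,dy,
\qquad0<\rho\leq r.
\end{equation}

\medskip
\textbf{Step 3.} We integrate over the levels $2C_{0}\rho^{-b}$, using
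\eqref{level} for $\rho\leq r$ and $|E_{\rho}|\leq\omega r^{Q}$ for
$\rho>r$. Since $bq=ap=Q-\lambda$, and since $f_{\rho}(y)=0$ unless
$\rho>f(y)^{-1/a}$, we find
\begin{align*}
\int_{B}v^{q}\,dx
&=(2C_{0})^{q}\,bq\int_{0}^{\infty}\rho^{\lambda-Q}|E_{\rho}|\,
\frac{d\rho}{\rho}\\
&\leq Cr^{Q}\int_{r}^{\infty}\rho^{\lambda-Q}\,\frac{d\rho}{\rho}
+C\int_{0}^{r}\rho^{\lambda}\,\frac{d\rho}{\rho}
+C\int_{B^{*}}f(y)\int_{f(y)^{-1/a}}^{\infty}\rho^{-a(p-1)}\,
\frac{d\rho}{\rho}\,dy\\
&\leq Cr^{\lambda}+C\int_{B^{*}}f(y)^{p}\,dy\leq Cr^{\lambda}.
\end{align*}
The three integrals in $\rho$ converge because $\lambda<Q$, $\lambda>0$ and
$p>1$, respectively. As $B$ was arbitrary, $v$ is finite almost everywhere
and \eqref{SWA} holds.
\end{proof}

\section{Sharpness and consequences}\label{SEC:5}

Nothing in this section is needed for the proof above.

\subsection{The range of the weights}
None of the conditions \eqref{cond} can be relaxed.

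\begin{prop}
Let $0<\gamma<Q$, $0<\lambda<Q$, $1<p<\infty$ and $0<q<\infty$, and assume
\eqref{scal}. If \eqref{SWA} holds for all $u\geq0$, then \eqref{cond}
holds.
\end{prop}

\begin{proof}
Let $a$ and $b$ be as before. The function $|\cdot|^{-a}$ lies in
$M^{\lambda}_{p}(\G)$, since
\[
\int_{B(z,r)}|y|^{\lambda-Q}\,dy
\leq\int_{B(e,r)}|y|^{\lambda-Q}\,dy+r^{\lambda-Q}|B(z,r)|
\leq Cr^{\lambda}.
\]
So for $u=|\cdot|^{-a-\alpha}$ the potential must be finite almost
everywhere. But
\[
I_{\gamma}u(x)\geq c\int_{\G}(|x|+|y|)^{\gamma-Q}|y|^{-a-\alpha}\,dy.
\]
Convergence near $e$ forces $\alpha<Q-a$. Convergence at infinity forces
$a+\alpha>\gamma$, which by \eqref{scal} means $\beta<b$.

Next take $u=\chi_{B(z,1)}$ with $|z|\geq2K$. Then
$I_{\gamma}u\geq\omega(2K)^{\gamma-Q}$ on $B(z,1)$. By \eqref{comp},
inequality \eqref{SWA} implies $|z|^{-\beta}\leq C|z|^{\alpha}$. Letting
$|z|\to\infty$ gives $\alpha+\beta\geq0$.
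\end{proof}

\subsection{The endpoint $p=1$}
The assumption $p>1$ entered only in Step 3.

\begin{cor}
Let the hypotheses of Theorem \ref{main} hold with $p=1$ in place of $p>1$.
Then, for every ball $B(z,r)$ and every $s>0$,
\[
s^{q}\,\big|\{x\in B(z,r):\ |x|^{-\beta}|I_{\gamma}u(x)|>s\}\big|
\leq Cr^{\lambda}\||\cdot|^{\alpha}u\|^{q}_{M^{\lambda}_{1}(\G)}.
\]
\end{cor}

\begin{proof}
Normalise as before and write $s=2C_{0}\rho^{-b}$. Now $a=bq=Q-\lambda$, so
\eqref{level} gives $\rho^{-bq}|E_{\rho}|\leq Cr^{\lambda}$ for
$\rho\leq r$. For $\rho>r$ the same bound follows from
$|E_{\rho}|\leq\omega r^{Q}$.
\end{proof}

\subsection{Stratified groups}
The Hardy, Hardy-Sobolev and Rellich inequalities of
\cite[Section 5]{KRRS} extend to the larger range of $\alpha$ by the
deduction used there. Let $\G$ be stratified with $Q\geq3$, with horizontal
gradient $\nabla_{\G}$ and sub-Laplacian $\Delta_{\G}$.

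\begin{cor}
Let $u\in C_{c}^{\infty}(\G)$. If the hypotheses of Theorem \ref{main} hold
with $\gamma=1$, then
\[
\||\cdot|^{-\beta}u\|_{M^{\lambda}_{q}(\G)}
\leq C\||\cdot|^{\alpha}\nabla_{\G}u\|_{M^{\lambda}_{p}(\G)}.
\]
If they hold with $\gamma=2$, then the same is true with $\Delta_{\G}u$ in
place of $\nabla_{\G}u$.
\end{cor}

\begin{proof}
The representation of $u$ by the fundamental solution of $\Delta_{\G}$ gives
$|u|\leq CI_{1}(|\nabla_{\G}u|)$ and $|u|\leq CI_{2}(|\Delta_{\G}u|)$, see
\cite[Chapter 5]{BLU07}. Now apply \eqref{SWA}.
\end{proof}

\end{document}
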